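\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\hit}[1]{\textsc{$#1$-Subgraph Hitting}}
\newcommand{\chit}[1]{\textsc{Colorful $#1$-Subgraph Hitting}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\XALP}{\mathrm{XALP}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\tp}{top}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\begin{document}

\title{Hitting subgraphs in graphs of bounded treewidth:\\ minimal separators suffice without colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
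\maketitle

\begin{abstract}
For a fixed graph $H$, the \hit{H} problem asks for a smallest set of vertices that meets every copy of $H$ in an $n$-vertex graph of treewidth $t$. Cygan, Marx, Pilipczuk and Pilipczuk solved its colorful variant in time $2^{\Oh(t^{\mu(H)})}n$, where $\mu(H)$ is the largest size of a minimal separator of $H$, and asked whether the same exponent can be reached without colors. We solve the uncolored problem in time $2^{\Oh(t^{\mu(H)}\log t)}n$. In particular, every fixed tree can be hit in time $2^{\Oh(t\log t)}n$.

We also determine exactly when these running times can be improved. The known lower bounds rest on the Exponential Time Hypothesis, a refutation of which has recently been announced. For every connected $H$ other than a path or a clique, we prove that the colorful problem has a $2^{o(t^{\mu(H)})}n^{\Oh(1)}$-time algorithm if and only if $\XALP\subseteq\FPT$, a collapse that implies $\FPT=\W[1]$. For every positive value of $\mu(H)$ we give a pattern for which the uncolored problem has a $2^{o(t^{\mu(H)}\log t)}n^{\Oh(1)}$-time algorithm if and only if the same collapse occurs.
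\end{abstract}

\section{Introduction}\label{sec:intro}

Once a problem is known to be fixed-parameter tractable, the next task is to find the right dependence of the running time on the parameter. This takes an algorithm and a matching conditional lower bound. For the parameter treewidth, the work of Lokshtanov, Marx and Saurabh~\cite{lms} started a long series of such results, most of them based on the Exponential Time Hypothesis (ETH) or on its strong version. For vertex deletion problems, the series covers forbidden subgraphs~\cite{cmpp}, induced subgraphs~\cite{sau-souza} and minors~\cite{bst3,bst4}.

In October 2026, two manuscripts announced $2^{o(n)}$-time algorithms for $3$-SAT~\cite{claude,openai}. If ETH is false, then the lower bounds derived from it say nothing, and the optimality of the corresponding algorithms is open again. Some problems inherit faster algorithms~\cite{kundu}. For others, lower bounds have been recovered under $\FPT\ne\W[1]$~\cite{molter}, or shown to be equivalent to this assumption~\cite{exactly}.

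We return to the case of forbidden subgraphs and improve both sides of the picture. We give a faster general algorithm, and we replace ETH by an assumption that is necessary as well as sufficient for the lower bounds. None of our proofs uses~\cite{claude,openai}.

\paragraph{Studied problems and motivation}
Fix a pattern graph $H$. In \hit{H} we are given an $n$-vertex graph $G$ of treewidth $t$, and we look for a smallest $X\subseteq V(G)$ such that $G-X$ has no subgraph isomorphic to $H$. In \chit{H} the input also contains a coloring $\sigma\colon V(G)\to V(H)$, and $X$ has to meet only those copies of $H$ in which each $a\in V(H)$ is represented by a vertex of color $a$.

Following a lower bound of Pilipczuk for cycles~\cite{pilipczuk}, both problems were studied by Cygan, Marx, Pilipczuk and Pilipczuk~\cite{cmpp}. Let $\mu(H)$ be the largest size of a minimal separator of $H$. Their main result is that, for connected $H$ other than a path or a clique, the colorful problem can be solved in time $2^{\Oh(t^{\mu(H)})}n$ and, under ETH, not in time $2^{o(t^{\mu(H)})}n^{\Oh(1)}$.

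Without colors they obtained time $2^{\Oh(t^{\mu^\star(H)}\log t)}n$, which to our knowledge has remained the best general bound. Here $\mu^\star(H)$ is the largest value of $|N(A)|$ over connected sets $A\subseteq V(H)$ such that $N[A]$ is not a component of $H$. We always have $\mu(H)\le\mu^\star(H)$, and the gap is unbounded: a subdivided star with $d$ legs has $\mu=1$ and $\mu^\star=d$. They asked whether $\mu^\star(H)$ can be replaced by $\mu(H)$, and whether some general symmetry-breaking condition on $H$ carries their lower bound over to the uncolored problem.

\paragraph{Our results and techniques}
Our main theorem answers the first question.

\begin{theorem}\label{thm:algo}
Let $H$ be a graph with a component that is not a clique. Then \hit{H} can be solved in time $2^{\Oh(t^{\mu(H)}\log t)}n$ on $n$-vertex graphs of treewidth $t$.
\end{theorem}

For trees, the degree of the polynomial in the exponent was previously unbounded; Theorem~\ref{thm:algo} gives $2^{\Oh(t\log t)}n$ for all of them.

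The proof starts from two ideas of~\cite{cmpp}. Their colorful algorithm \emph{predicts}, for each tuple of at most $\mu(H)$ vertices of a bag, which parts of $H$ can be attached to the tuple in the whole graph $G-X$. Their uncolored algorithm keeps a constant number of embeddings of each part, in the manner of Monien's representative families~\cite{monien}. The obstacle to combining the two is that a predicted embedding may lie anywhere in $G$. Writing down one of its vertices takes $\log n$ bits, which leads to $n^{\Oh(t^{\mu(H)})}$ states.

We remove this obstacle by choosing all embeddings to be lightest with respect to one global weight function. We show that adding their vertices to the bags at which they are predicted yields \emph{another tree decomposition}, of width $t^{\Oh(1)}$. The vertices can therefore be given reusable names of $\Oh(\log t)$ bits. The algorithm never checks that a predicted embedding exists. It checks only that the predictions are closed under certain local rules, and that names are reused safely. The outcome is a reduction to satisfiability of formulas of treewidth $\Oh(t^{\mu(H)}\log t)$.

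To state the lower bounds we use the class XALP of Bodlaender, Groenland, Jacob, Pilipczuk and Pilipczuk~\cite{xalp}. The inclusion $\XALP\subseteq\FPT$ holds exactly when \textsc{Binary CSP} is fixed-parameter tractable in the treewidth of the constraint graph. It implies $\FPT=\W[i]$ for every $i$, and it also implies that ETH fails. In all statements with a little-$o$ in the exponent, a tree decomposition of width $t$ is part of the input.

\begin{theorem}\label{thm:col}
Let $H$ be a graph with a component that is neither a path nor a clique. Then \chit{H} can be solved in time $2^{o(t^{\mu(H)})}n^{\Oh(1)}$ if and only if $\XALP\subseteq\FPT$.
\end{theorem}

Thus the colorful algorithm of~\cite{cmpp} is optimal already under $\FPT\neq\W[1]$. The next theorem shows that Theorem~\ref{thm:algo}, including its logarithm, is the best possible bound in terms of $\mu(H)$ unless the same collapse occurs.

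\begin{theorem}\label{thm:log}
For every $d\ge1$ there is a connected graph $J_d$ with $\mu(J_d)=d$ such that the following are equivalent:
\begin{enumerate}
\item[(i)] \hit{J_d} can be solved in time $2^{o(t^d\log t)}n^{\Oh(1)}$;
\item[(ii)] \hit{H} can be solved in time $2^{o(t^{\mu(H)}\log t)}n^{\Oh(1)}$ for every $H$ with $\mu(H)\ge1$;
\item[(iii)] $\XALP\subseteq\FPT$.
\end{enumerate}
\end{theorem}

For $d=1$, a lower bound of this order was known under ETH, with the five-vertex path as the pattern~\cite{bst3}.

Our reductions take from~\cite{cmpp,pilipczuk} the device of addressing $t^{\mu(H)}$ gadgets by tuples from a central set of $\Oh(t)$ vertices, and from~\cite{cmpp} the gluing of copies of $H$ at non-cut vertices. Those reductions use one central set and spend a tuple on each occurrence of a literal, so they encode only formulas of \emph{size} $\Oh(t^{\mu(H)})$. We use a tree of central sets and pass an assignment from each to the next, which encodes formulas of \emph{treewidth} $\Theta(t^{\mu(H)})$ and any size. For Theorem~\ref{thm:log}, we exploit the injectivity of a copy to send $\Theta(\log t)$ bits through a single tuple. Equivalences with satisfiability of bounded width were introduced, for the base of single-exponential running times, by Iwata and Yoshida~\cite{iwata} and developed by Lampis~\cite{lampis}.

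Finally, a standard argument about cores turns Theorem~\ref{thm:col} into an answer to the second question of~\cite{cmpp}. It shows that, for almost all patterns, the exponent in Theorem~\ref{thm:algo} is optimal up to the factor $\log t$ unless $\XALP\subseteq\FPT$ (Corollary~\ref{cor:core}).

\paragraph{Organization of the paper}
Section~\ref{sec:prelims} fixes the notation. Theorem~\ref{thm:algo} is proved in Section~\ref{sec:algo}. Section~\ref{sec:sat} relates satisfiability to XALP and derives the algorithmic directions of Theorems~\ref{thm:col} and~\ref{thm:log}. The hardness directions are in Sections~\ref{sec:lb-col} and~\ref{sec:lb-std}, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graph notation}
Graphs are finite and simple, logarithms are binary, and $[m]=\{1,\dots,m\}$. We put $h=|V(H)|$; all hidden constants may depend on $H$. For $A\subseteq V(H)$, the sets $N(A)$ and $N[A]$ are the open and closed neighborhoods of $A$ in $H$. We identify components with their vertex sets.

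A \emph{copy} of $H$ in $G$ is an injective homomorphism $\pi$ from $H$ to $G$. It is \emph{colorful} if $\sigma(\pi(a))=a$ for all $a$. A \emph{solution} is a set $X\subseteq V(G)$ that meets the image of every copy, or of every colorful copy in the colorful problem.

A component $C$ of $H-S$ is \emph{full} if $N(C)=S$. The set $S$ is a \emph{minimal separator} if $H-S$ has at least two full components; equivalently, $S$ is an inclusion-minimal set separating some two vertices. We have $\mu(H)\ge1$ exactly when some component of $H$ is not a clique.

\paragraph{Tree decompositions}
A tree decomposition $(T,\beta)$ of $G$ consists of a rooted tree $T$ and bags $\beta(x)\subseteq V(G)$ such that every edge lies in a bag and, for every vertex $v$, the nodes whose bags contain $v$ form a nonempty subtree $T_v$. Its width is the largest bag size minus one. We write $\tp(v)$ for the node of $T_v$ closest to the root.

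In time $2^{\Oh(t)}n$ one can compute a decomposition of width $\Oh(t)$ of a graph of treewidth $t$~\cite{tw-apx}. By routine modifications that keep the width, we may assume that a decomposition of the input graph has $\Oh(n)$ nodes, that each node has at most two children, and that each node equals $\tp(v)$ for at most one $v$.

\paragraph{Formulas}
A tree decomposition of a CNF formula is one of its primal graph, in which two variables are adjacent if they share a clause. We build formulas from local conditions by the usual Tseitin transformation.

\begin{lemma}\label{lem:tseitin}
Let $T$ be a tree, and let $\delta(x)$, for $x\in V(T)$, be sets of at most $w$ Boolean variables such that the nodes containing any one variable form a subtree. Suppose we are given Boolean formulas, called \emph{tests}, each over the variables of one specified set $\delta(x)$. Then we can construct a $3$-CNF formula $\Phi$ with a tree decomposition of width at most $w+2$ such that an assignment passes all tests if and only if it extends to a satisfying assignment of $\Phi$. The time needed is $w^{\Oh(1)}$ times the total size of $T$ and the tests.
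\end{lemma}
\begin{proof}
Write each test as a tree of gates of fan-in at most two. Give each gate a new variable, define it by clauses of length at most three, and require the output to be true. For a test over $\delta(x)$, create for each gate a bag consisting of $\delta(x)$ and the variables of the gate and of its inputs. Arrange these bags as the tree of gates, and attach this tree to $x$.
\end{proof}

\paragraph{Complexity assumptions}
Time $2^{o(g(t))}n^{\Oh(1)}$ means that there are one algorithm and one constant $c$ such that, for every $\varepsilon>0$, the algorithm runs in time $C_\varepsilon 2^{\varepsilon g(t)}n^c$ for some $C_\varepsilon$. A problem is in FPT if one algorithm solves it in time $f(k)n^{\Oh(1)}$ for some function $f$. Our proofs remain valid if both $f$ and $\varepsilon\mapsto C_\varepsilon$ are required to be computable.

An instance of \textsc{Binary CSP} consists of variables with explicitly listed domains, and of constraints, each listing the allowed pairs of values of two variables. The constrained pairs of variables form the \emph{constraint graph}. The only fact about XALP that our proofs need is the following.

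\begin{theorem}[\cite{xalp}]\label{thm:xalp}
\textsc{Binary CSP}, parameterized by the treewidth of the constraint graph, is XALP-complete. In particular, it is in FPT if and only if $\XALP\subseteq\FPT$.
\end{theorem}

\section{General algorithm for \hit{H}}\label{sec:algo}

Throughout this section, $\mu=\mu(H)\ge1$, and $(T,\beta)$ is a tree decomposition of $G$ as in Section~\ref{sec:prelims} whose bags have size at most $t$, where $t\ge2$. Our goal is to certify that $X$ is a solution using $\Oh(t^\mu\log t)$ bits at each node. We first define certificates without regard to their size. We then choose a canonical one, and finally compress it.

\subsection{Certificates}

The parameter $\mu$ enters only through the next lemma. It is a known consequence of the theory of minimal triangulations (see~\cite{parra}); we include a direct proof.

\begin{lemma}\label{lem:refine}
For every tree decomposition of $H$ there is a tree decomposition $(T',\beta')$ of $H$ such that each of its bags is contained in a bag of the given one, and any two adjacent bags share at most $\mu$ vertices.
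\end{lemma}
\begin{proof}
Among the decompositions with the first property, choose one with the fewest pairs of vertices that share a bag. By contracting edges of $T'$ we may assume that no bag is contained in an adjacent bag. Let $uu'$ be an edge of $T'$ and let $S=\beta'(u)\cap\beta'(u')$. Pick $a\in\beta'(u')\setminus S$, and let $C$ be the component of $H-S$ containing $a$. The vertices of $C$ occur only on the $u'$-side of the edge $uu'$.

Suppose there is $s\in S\setminus N(C)$. Duplicate the $u'$-side, intersect the duplicated bags with $N[C]$, attach the duplicate of $u'$ to $u$, and delete $C$ from all old bags. Since $N(C)\subseteq S$, this is again a tree decomposition of $H$. Each of its bags is contained in an old bag, and $a$ no longer shares a bag with $s$. This contradicts our choice.

Hence $C$ is full. By symmetry there is another full component on the $u$-side, so $S$ is a minimal separator.
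\end{proof}

We now describe the places where a part of $H$ can be attached, and the steps by which parts are assembled.

\begin{definition}[socket]
A \emph{socket} is a pair $p=(A,\phi)$, where $\emptyset\ne A\subseteq V(H)$ and $\phi\colon N(A)\to V(G)$ is a map whose image is contained in some bag. It \emph{lives} at every node whose bag contains this image. It is \emph{narrow} if $|N(A)|\le\mu$.
\end{definition}

The set $A$ need not be connected, and $\phi$ need not be injective. The nodes at which a socket lives form a subtree of $T$. At most $2^ht^h$ sockets live at a node, and at most $2^ht^\mu$ of them are narrow. The socket $p_H=(V(H),\emptyset)$ is narrow and lives everywhere.

\begin{definition}[rule]
A \emph{rule} at a node $x$ is a triple $(A,P,\psi)$, where $\emptyset\ne A\subseteq V(H)$, $P\subseteq A$ and $\psi\colon P\cup N(A)\to\beta(x)$, such that
\begin{itemize}
\item $\psi$ is injective on $P$;
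\item $\psi(a)\psi(b)\in E(G)$ for every $ab\in E(H)$ with $a\in P$ and $b\in P\cup N(A)$;
\item $|N(A)|\le\mu$, and the components $C_1,\dots,C_m$ of $H[A\setminus P]$ satisfy $|N(C_i)|\le\mu$.
\end{itemize}
Its \emph{conclusion} is $p=(A,\psi|_{N(A)})$, and its \emph{premises} are $p_i=(C_i,\psi|_{N(C_i)})$ for $i\in[m]$.
\end{definition}

As $N(C_i)\subseteq P\cup N(A)$, the conclusion and the premises are narrow sockets living at $x$. We allow $m=0$.

Let $\pi$ be a copy of $H$ in $G$. We define \emph{$\pi$-derivable} sets inductively: $A$ is $\pi$-derivable if, for some $P\subseteq A$, the triple $(A,P,\pi|_{P\cup N(A)})$ is a rule at some node and all components of $H[A\setminus P]$ are $\pi$-derivable.

\begin{lemma}\label{lem:derive}
For every copy $\pi$ of $H$ in $G$, the set $V(H)$ is $\pi$-derivable.
\end{lemma}
\begin{proof}
The sets $\pi^{-1}(\beta(x))$ form a tree decomposition of $H$. Let $(T',\beta')$ be obtained from it by Lemma~\ref{lem:refine}. For a node $u$ of $T'$, let $\alpha(u)$ be the set of vertices of $H$ that occur only in the subtree rooted at $u$. We show, from the leaves up, that every nonempty union $A$ of components of $H[\alpha(u)]$ is $\pi$-derivable. At the root this gives the lemma.

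The set $N(A)$ is empty if $u$ is the root. Otherwise it lies in the intersection of $\beta'(u)$ with the bag of the parent. Hence $|N(A)|\le\mu$. Put $P=A\cap\beta'(u)$. Then $P\cup N(A)\subseteq\beta'(u)$, so $\pi$ maps this set into a bag of $(T,\beta)$.

The set $\alpha(u)\setminus\beta'(u)$ is the disjoint union of the sets $\alpha(u')$ over the children $u'$ of $u$, and no edge joins two of these sets. Therefore each component of $H[A\setminus P]$ is a component of some $H[\alpha(u')]$. By induction it is $\pi$-derivable, and in particular has at most $\mu$ neighbors. Thus $(A,P,\pi|_{P\cup N(A)})$ is a rule that derives $A$.
\end{proof}

In the next definition, a member of $\cF_p$ should be thought of as the vertex set of a predicted embedding of $A$. We do not require such an embedding to exist, and we even allow fictitious vertices.

\begin{definition}[certificate]
Let $X\subseteq V(G)$ and let $U\supseteq V(G)$ be a finite set. A \emph{certificate for $X$ over $U$} assigns to each narrow socket $p=(A,\phi)$ a family $\cF_p$ of $|A|$-element subsets of $U$, subject to two conditions.
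\begin{enumerate}
\item[(C1)] $\cF_{p_H}=\emptyset$.
\item[(C2)] Let $(A,P,\psi)$ be a rule with $\psi(P)\cap X=\emptyset$, conclusion $p$ and premises $p_1,\dots,p_m$. Let $F_i\in\cF_{p_i}$ for $i\in[m]$, and let $Z\subseteq U$ have size at most $h-|A|$. If $Z,\psi(P),F_1,\dots,F_m$ are pairwise disjoint, then some member of $\cF_p$ is disjoint from $Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
If $X$ has a certificate, then $X$ is a solution.
\end{lemma}
\begin{proof}
Suppose that a copy $\pi$ avoids $X$. We prove the following for every $\pi$-derivable set $A$, by induction on its derivation:
\begin{quote}
$(*)$ for every $Z\subseteq U\setminus\pi(A)$ with $|Z|\le h-|A|$, some member of $\cF_{(A,\pi|_{N(A)})}$ is disjoint from $Z$.
\end{quote}
Let $P$ and $C_1,\dots,C_m$ come from the rule that derives $A$, and let $p_1,\dots,p_m$ be its premises. The sets on the list
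\[Z,\ \pi(P),\ \pi(C_1),\ \dots,\ \pi(C_m)\]
are pairwise disjoint and have total size at most $h$. For $i=1,\dots,m$ in turn, let $Z_i$ be the union of all sets currently on the list other than $\pi(C_i)$. By $(*)$ for $C_i$, some $F_i\in\cF_{p_i}$ is disjoint from $Z_i$. Replace $\pi(C_i)$ by $F_i$. This keeps the sets disjoint and does not change their sizes. After the last replacement, (C2) gives $(*)$ for $A$.

By Lemma~\ref{lem:derive} we may apply $(*)$ to $A=V(H)$ and $Z=\emptyset$. This contradicts (C1).
\end{proof}

\subsection{The lightest certificate}

Fix a solution $X$. A \emph{realization} of a socket $p=(A,\phi)$ is an injective map $\rho\colon A\to V(G)\setminus X$ such that $\rho\cup\phi$ sends every edge of $H$ with an end in $A$ to an edge of $G$. We call $\rho(A)$ a \emph{trace} of $p$. A trace is allowed to meet the image of $\phi$.

Give the vertices of $G$ the weights $2^1,\dots,2^n$, so that distinct sets have distinct total weights. These weights are used only in the analysis. Let $L_p(Z)$ be the lightest trace of $p$ that is disjoint from $Z$, if there is one. For every socket $p=(A,\phi)$, narrow or not, put
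\[\cL_p=\{L_p(Z)\ :\ Z\subseteq V(G),\ |Z|\le h-|A|,\ L_p(Z)\text{ exists}\}.\]
The size bound in the next lemma is the usual branching argument for representative families~\cite{monien,cmpp}.

\begin{lemma}\label{lem:lightest}
Every family $\cL_p$ has at most $h^h$ members. The families $\cL_p$ of the narrow sockets form a certificate for $X$ over $V(G)$.
\end{lemma}
\begin{proof}
Let $\cZ_0=\{\emptyset\}$, and let $\cZ_{i+1}$ consist of the sets $Z'\cup\{v\}$ such that $Z'\in\cZ_i$, $L_p(Z')$ exists and $v\in L_p(Z')$. Then $\cZ_i$ has at most $h^i$ members, each of size $i$. Suppose $|Z|\le h-|A|$ and $L_p(Z)$ exists. Let $Z'$ be a largest subset of $Z$ that belongs to some $\cZ_i$. The trace $L_p(Z')$ exists, and by the choice of $Z'$ it is disjoint from $Z$. Hence $L_p(Z)=L_p(Z')$, and so $|\cL_p|\le\sum_{i<h}h^i\le h^h$.

A realization of $p_H$ would be a copy avoiding $X$, so (C1) holds. In the setting of (C2), take realizations of the premises with traces $F_1,\dots,F_m$. Together with $\psi|_P$ they form a realization of $p$ whose trace is disjoint from $Z$. Thus $L_p(Z)$ exists and is the required member of $\cL_p$.
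\end{proof}

Now enlarge every bag by all the vertices predicted at its node:
\[\beta^+(x)=\beta(x)\cup\bigcup\{F\ :\ F\in\cL_p\text{ for some socket $p$ living at }x\}.\]
Here we use all sockets, not only the narrow ones. With $\nu=2(t+2^ht^hh^{h+1})$, Lemma~\ref{lem:lightest} gives $|\beta^+(x)|\le\nu/2$. The following lemma is the central step of the proof.

\begin{lemma}\label{lem:enlarged}
The pair $(T,\beta^+)$ is a tree decomposition of $G$.
\end{lemma}
\begin{proof}
Let $v\in\beta^+(x)\setminus\beta(x)$, and let $y$ be a node on the shortest path from $x$ to $T_v$. It suffices to show that $v\in\beta^+(y)$, and we may assume that $v\notin\beta(y)$. There are a socket $p=(A,\phi)$ living at $x$, a set $Z$ with $|Z|\le h-|A|$, and a realization $\rho$ of $p$ such that $v\in\rho(A)=L_p(Z)$.

Let $K$ be the component of $G-\beta(y)$ containing $v$. The nodes whose bags under $\beta$ meet $K$ form a subtree that contains $T_v$ but not $y$. It therefore does not contain $x$, that is, $K\cap\beta(x)=\emptyset$. Define
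\[C=\rho^{-1}(K),\qquad \phi'=(\rho\cup\phi)|_{N(C)},\qquad Z'=Z\cup\rho(A\setminus C).\]
For $b\in N(C)$, the vertex $\phi'(b)$ has a neighbor in $K$. It does not lie in $K$: for $b\in A$ this is the definition of $C$, and for $b\in N(A)$ we have $\phi'(b)\in\beta(x)$. Hence $\phi'(b)\in\beta(y)$, and $p'=(C,\phi')$ is a socket living at $y$.

We have $|Z'|\le h-|C|$, and $\rho|_C$ is a realization of $p'$ that avoids $Z'$. Suppose that a realization $\rho'$ of $p'$ with a lighter trace also avoided $Z'$. Then $\rho'\cup\rho|_{A\setminus C}$ would be a realization of $p$ avoiding $Z$, with a trace lighter than $L_p(Z)$. This is impossible. Therefore $v\in\rho(C)=L_{p'}(Z')\subseteq\beta^+(y)$.
\end{proof}

\subsection{Local names}

Lemma~\ref{lem:enlarged} lets us replace vertices by names from $[\nu]$. The decomposition $(T,\beta^+)$ depends on $X$ and is unknown to the algorithm, so the certificate must also show that its reuse of names is safe. This is the role of the sets $B_x$ below. The notation $T_v$ and $\tp(v)$ always refers to $\beta$, and $\mathbf 1[\cdot]$ denotes an indicator.

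\begin{definition}[local certificate]
A \emph{local certificate} for $X\subseteq V(G)$ consists of
\begin{itemize}
\item a name $\Lambda(v)\in[\nu]$ for each $v\in V(G)$;
\item for each narrow socket $p=(A,\phi)$, a family $\cN_p$ of at most $h^h$ subsets of $[\nu]$, each of size $|A|$;
\item for each node $x$, a set $B_x$ of names that are active at $x$.
\end{itemize}
A name is \emph{active} at $x$ if it belongs to $\Lambda(\beta(x))$, or to a member of $\cN_p$ for a narrow socket $p$ living at $x$. We require the following.
\begin{enumerate}
\item[(L1)] $\cN_{p_H}=\emptyset$.
\item[(L2)] Let $(A,P,\psi)$ be a rule with $\psi(P)\cap X=\emptyset$, conclusion $p$ and premises $p_1,\dots,p_m$. Let $F_i\in\cN_{p_i}$ for $i\in[m]$, and let $Z\subseteq[\nu]$ have size at most $h-|A|$. If $Z,\Lambda(\psi(P)),F_1,\dots,F_m$ are pairwise disjoint, then some member of $\cN_p$ is disjoint from $Z$.
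\item[(L3)] For each node $x$ and each name $i$ active at $x$,
\[|\{v:\tp(v)=x,\ \Lambda(v)=i\}|+\sum_{y\text{ child of }x}\mathbf 1[i\in B_y]\ \le\ \mathbf 1[i\in B_x].\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
A set $X$ is a solution if and only if it has a local certificate.
\end{lemma}
\begin{proof}
Let $X$ be a solution. Process $T$ from the root down. At each node, give the vertices of its $\beta^+$-bag that are still unnamed distinct names not used in the $\beta^+$-bag of the parent. By Lemma~\ref{lem:enlarged}, all vertices of the bag that were named earlier lie in the bag of the parent. We thus obtain $\Lambda\colon V(G)\to[\nu]$ that is injective on $\beta^+(x)\cup\beta^+(y)$ whenever $x$ and $y$ are equal or adjacent.

Put $\cN_p=\{\Lambda(F):F\in\cL_p\}$. By Lemma~\ref{lem:lightest}, these families have the required sizes and satisfy (L1). For a rule at $x$, the set $\psi(P)$ and all members of $\cL_p,\cL_{p_1},\dots,\cL_{p_m}$ lie in $\beta^+(x)$, where $\Lambda$ is injective. So (L2) follows from (C2) applied to $\Lambda^{-1}(Z)\cap\beta^+(x)$.

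A name $i$ active at $x$ belongs to a unique vertex $v_{x,i}\in\beta^+(x)$. Put $i$ into $B_x$ if $\tp(v_{x,i})$ lies in the subtree rooted at $x$. If $i$ is also active at a child $y$, then $v_{y,i}=v_{x,i}$. Hence each term on the left of (L3) is at most one, and a nonzero term means that $\tp(v_{x,i})$ equals $x$, or lies in the subtree of the respective child. These cases exclude one another, and each gives $i\in B_x$. This proves (L3).

Conversely, take a local certificate for $X$. A \emph{token} is a pair $(i,\Theta)$, where $i\in[\nu]$ and $\Theta$ is a component of the subforest of $T$ induced by the nodes at which $i$ is active. Let $U$ be the set of tokens. For a node $x$, let $\tau_x$ send each name $i$ active at $x$ to the token $(i,\Theta)$ with $x\in\Theta$. The map $\tau_x$ is injective.

The name $\Lambda(v)$ is active throughout $T_v$, so the token $\hat v=\tau_x(\Lambda(v))$ is the same for all $x\in T_v$. Likewise, for a narrow socket $p$, the family $\cF_p=\{\tau_x(F):F\in\cN_p\}$ is the same for all nodes $x$ at which $p$ lives.

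\begin{claim}
The map $v\mapsto\hat v$ is injective.
\end{claim}
\begin{proof}
Fix a token $(i,\Theta)$. For $x\in\Theta$, let $n_x$ count the vertices $v$ such that $\hat v=(i,\Theta)$ and $\tp(v)$ lies in the subtree rooted at $x$. For such a vertex we have $\tp(v)\in\Theta$. As $\Theta$ is connected, $\tp(v)$ either equals $x$ or lies in the subtree of a child of $x$ that belongs to $\Theta$. Induction from the leaves of $\Theta$, using (L3), gives $n_x\le\mathbf 1[i\in B_x]\le1$. Apply this to the topmost node of $\Theta$.
\cqed\end{proof}

We may therefore identify $v$ with $\hat v$, so that $V(G)\subseteq U$. The families $\cF_p$ satisfy (C1) by (L1). For a rule at $x$, condition (C2) follows from (L2) applied to $\tau_x^{-1}(Z)$, because $\tau_x$ is injective. By Lemma~\ref{lem:sound}, $X$ is a solution.
\end{proof}

\subsection{The encoding and the algorithm}

We now express local certificates by formulas. We treat the colorful problem at the same time, since we need it in Section~\ref{sec:sat}; that part recasts the predictions of~\cite{cmpp} as clauses.

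\begin{theorem}\label{thm:encode}
Given $G$ and $(T,\beta)$, one can compute in time $t^{\Oh(1)}n$ a $3$-CNF formula $\Phi$, with distinguished variables $\xi_v$ for $v\in V(G)$, and a tree decomposition of $\Phi$ of width $\Oh(t^\mu\log t)$, such that $X$ is a solution if and only if the assignment $\xi_v=\mathbf 1[v\in X]$ extends to a satisfying assignment. For the colorful problem the same holds with width $\Oh(t^\mu)$.

In both cases, a condition $|X|\le k$ can be included in polynomial time, at the cost of an additive $\Oh(\log n)$ in the width.
\end{theorem}
\begin{proof}
A \emph{field} is a block of $\lceil\log(\nu+1)\rceil=\Oh(\log t)$ variables holding a name or a blank. We store each $\Lambda(v)$ in one field and each $\cN_p$ in a constant number of fields. At most $t+2^ht^\mu h^{h+1}=\Oh(t^\mu)$ names are active at a node, so we can store $B_x$ as a list of $\Oh(t^\mu)$ fields. Let $\delta(x)$ consist of the variables of
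\begin{itemize}
\item $\xi_v$ and $\Lambda(v)$, for $v\in\beta(x)$;
\item $\cN_p$, for the narrow sockets $p$ living at $x$;
\item $B_x$, and $B_y$ for the children $y$ of $x$.
\end{itemize}
Then $|\delta(x)|=\Oh(t^\mu\log t)$, and the nodes containing any one variable form a subtree.

At $x$ we test that these data have the form required of a local certificate, that (L1) holds, that (L2) holds for the rules at $x$, and that (L3) holds at $x$. The inequality in (L3) says that no two of at most three events occur together, and that each of them implies $i\in B_x$. Thus each condition is a statement with a constant number of quantifiers, ranging over rules, sockets, fields, names, or sets of at most $h$ names. All these ranges have size $t^{\Oh(1)}$. The atomic statements say that some $\xi_v$ is true or that a field holds a given value. Expanding the quantifiers gives a test of size $t^{\Oh(1)}$ over $\delta(x)$. All tests can be generated in one top-down traversal, in which a socket inherits its variables from the parent if it also lives there. Lemmas~\ref{lem:tseitin} and~\ref{lem:local} give the first assertion.

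For the colorful problem, we use the variables $\xi_v$ and one variable $\eta_p$ for each narrow socket $p$, placed at the nodes where $p$ lives. The tests are $\neg\eta_{p_H}$ and, for each rule $(A,P,\psi)$ with $\sigma(\psi(a))=a$ for all $a\in P$,
\[\Big(\bigwedge_{a\in P}\neg\xi_{\psi(a)}\wedge\bigwedge_{i=1}^m\eta_{p_i}\Big)\ \Rightarrow\ \eta_p,\]
where $p$ is the conclusion and the $p_i$ are the premises. If $X$ is a solution, set $\eta_p$ to true exactly when $p$ has a realization $\rho$ with $\sigma(\rho(a))=a$ for all $a$ in its domain. All tests are passed, since the colors make the traces of the premises disjoint from one another and from $\psi(P)$. If instead a colorful copy avoids $X$, then Lemma~\ref{lem:derive} shows that the implications force $\eta_{p_H}$ to be true.

To express $|X|\le k$, give each node $x$ a binary counter with values in $\{0,\dots,n\}$, placed at $x$ and at its parent. Test that it equals the sum of the counters of the children, plus $\xi_v$ if $x=\tp(v)$. Test also that the counter of the root is at most $k$. Each of these tests involves $\Oh(\log n)$ variables, and so has a formula of polynomial size.
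\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Compute a tree decomposition of $G$ of width $\Oh(t)$ and apply Theorem~\ref{thm:encode}, without the counters. The standard dynamic programming on the decomposition of $\Phi$, with one table entry for each assignment of a bag, finds a satisfying assignment with the fewest true variables $\xi_v$. It takes time $2^{\Oh(t^\mu\log t)}n$.
\end{proof}

\section{Satisfiability on bounded treewidth}\label{sec:sat}

In this section we relate subexponential time in the treewidth of a formula to the class XALP. The argument is the familiar passage between subexponential time and fixed-parameter tractability by grouping bits (see~\cite{chen-grohe}, and the problems of logarithmic treewidth in~\cite{xalp}). We claim no novelty for it, but we need the construction again in the lower bounds.

Let $\Phi$ be a $3$-CNF formula without empty clauses, given with a tree decomposition $(T,\delta)$ whose bags have size at most $w$, where $1\le w\le|\Phi|$. By duplicating bags, we may assume that each node has at most two children, and that the clauses are assigned to distinct nodes whose bags contain their variables.

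For an integer $\ell\ge1$ put $r=\lceil w/\ell\rceil$. Proceeding from the root down, give each variable an address in $[r]\times[\ell]$ so that the addresses within each bag are distinct. We define an instance $I_\ell$ of \textsc{Binary CSP}.
\begin{itemize}
\item For each node $x$ and each $j\in[r]$ there is a \emph{register} $(x,j)$ with domain $\{0,1\}^\ell$. A variable of $\delta(x)$ with address $(j,i)$ is \emph{stored} in its $i$-th bit.
\item If $y$ is a child of $x$, the registers $(x,j)$ and $(y,j)$ must agree on the bits that store variables of $\delta(x)\cap\delta(y)$.
\item For a clause assigned to $x$ there is a \emph{selector}, whose domain is the set of literals of the clause. It has a constraint with each of the at most three registers at $x$ that store its variables: if the variable of the selected literal is stored in this register, then the literal must be true.
\end{itemize}
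The nodes containing a variable form a subtree, so the second item forces all its stored values to agree. Hence $I_\ell$ is satisfiable if and only if $\Phi$ is. The instance can be built in time $2^{\Oh(\ell)}|\Phi|^{\Oh(1)}$. Its constraint graph has treewidth at most $2r$: take as the bag of $x$ the registers of $x$ and of its parent, together with the selector at $x$, if there is one.

\begin{lemma}\label{lem:sat}
Satisfiability of $3$-CNF formulas $\Phi$ given with a tree decomposition of width $w$ can be decided in time $2^{o(w)}|\Phi|^{\Oh(1)}$ if and only if $\XALP\subseteq\FPT$.
\end{lemma}
\begin{proof}
We use Theorem~\ref{thm:xalp}. Suppose that instances $I$ of \textsc{Binary CSP} of treewidth $k$ can be solved in time $f(k)|I|^{\Oh(1)}$, where $f$ is nondecreasing. Build and solve $I_\ell$ for all $\ell\in[w]$ in parallel, and stop when the first run ends. For each positive integer $m$, the run with $\ell=\lceil w/m\rceil$ has $r\le m$. It takes time $f(2m)2^{\Oh(w/m)}|\Phi|^{\Oh(1)}$, with hidden constants independent of $m$. This is the required bound.

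Conversely, take an instance of \textsc{Binary CSP} of size $L\ge2$ and treewidth $k$, and compute a decomposition of width $\Oh(k)$. Encode each variable by $\lceil\log L\rceil$ bits, and write each domain and each constraint as a test in disjunctive normal form. Lemma~\ref{lem:tseitin} gives an equivalent formula of size $L^{\Oh(1)}$ and width at most $c(k+1)\log L$, for an absolute constant $c$. Taking $\varepsilon=1/(c(k+1))$, we see that the assumed algorithm solves it in time $C_\varepsilon L^{\Oh(1)}$, and $C_\varepsilon$ depends only on $k$.
\end{proof}

With a decomposition consisting of a single bag, the lemma shows that $\XALP\subseteq\FPT$ contradicts ETH. So Theorem~\ref{thm:col} contains the colorful lower bound of~\cite{cmpp}.

\begin{corollary}\label{cor:faster}
Suppose $\XALP\subseteq\FPT$ and $\mu(H)\ge1$. Then \hit{H} can be solved in time $2^{o(t^{\mu(H)}\log t)}n^{\Oh(1)}$, and \chit{H} in time $2^{o(t^{\mu(H)})}n^{\Oh(1)}$.
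\end{corollary}
\begin{proof}
For each $k\le n$, apply Theorem~\ref{thm:encode} with the condition $|X|\le k$, and then Lemma~\ref{lem:sat}. For all $\varepsilon\le1$, the term $\Oh(\log n)$ in the width contributes at most a fixed polynomial factor.
\end{proof}

\section{Lower bound for \chit{H}}\label{sec:lb-col}

We first describe a construction that is shared with the next section, and then complete it for colorful patterns.

\subsection{The common construction}\label{ss:common}

Let $\Phi$, $(T,\delta)$, $w$, $\ell$, $r$ and $I_\ell$ be as in Section~\ref{sec:sat}. Put $\Sigma=\{0,1\}^\ell$ and $q=2^\ell$. We build a graph $\Gamma$ whose vertices are divided into \emph{groups}. Each register $(x,j)$ has an \emph{upper} group $\{u^+_{x,j,i}:i\in\Sigma\}$ and a \emph{lower} group $\{u^-_{x,j,i}:i\in\Sigma\}$. Each selector has one group, with a vertex for each value. There are two kinds of edges.
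\begin{itemize}
\item \emph{Ordinary edges} turn each group into a clique, and join each pair of values forbidden by a constraint of $I_\ell$. A register uses its upper group for the constraint with the register of the parent, and its lower group for all other constraints.
\item \emph{Channel edges at $x$} join $u^+_{x,j,i}$ to $u^-_{x,j,i'}$, for all $j\in[r]$ and all $i\neq i'$.
\end{itemize}
An independent set with one vertex from each group has to choose the same value in both groups of a register. So such a set exists if and only if $\Phi$ is satisfiable.

Obtain $\Gamma'$ from $\Gamma$ by subdividing each ordinary edge $2h$ times. Let $\Gamma_0$ and $\Gamma'_0$ be $\Gamma$ and $\Gamma'$ without the channel edges. If $\Gamma$ has $g$ groups and $m$ ordinary edges, put
\[k=|V(\Gamma)|-g+hm.\]
Subdividing an edge twice raises the vertex cover number by exactly one, and any old cover can be extended by one of the two new vertices. This gives three facts.
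\begin{enumerate}
\item[(V1)] Every vertex cover of $\Gamma_0'$ has size at least $k$.
\item[(V2)] If $\Gamma'$ has a vertex cover of size at most $k$, then $\Phi$ is satisfiable.
\item[(V3)] If $\Phi$ is satisfiable, then $\Gamma'$ has a vertex cover of size $k$ that omits exactly one vertex of each group.
\end{enumerate}

We now construct $G$. In the colorful setting, all copies mentioned in this subsection are colorful. Start with the vertices of $\Gamma'$, called \emph{terminals}, and no edges. For each edge of $\Gamma_0'$, add a new copy of $H$, called a \emph{link}, and identify two of its vertices with the ends of the edge. For each node $x$, add a graph $R_x$ consisting of the terminals $u^\pm_{x,j,i}$ and of new vertices. It will be specified later, together with a set $M_x$ of its new vertices, so that the following hold.
\begin{enumerate}
\item[(R1)] Each component of $R_x-M_x$ has $\Oh(1)$ vertices and at most one terminal.
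\item[(R2)] For each channel edge at $x$ there is a copy of $H$ in $R_x$ whose only terminals are the ends of this edge.
\end{enumerate}
The links and the graphs $R_x$ are the \emph{pieces} of $G$. Two pieces share at most one vertex, which is then a terminal. In particular, the pieces are induced subgraphs of $G$. The graphs $R_x$ are pairwise disjoint.

\begin{lemma}\label{lem:common}
If $G$ has a solution of size at most $k$, then $\Phi$ is satisfiable. Moreover, a tree decomposition of $G$ of width $\Oh(q+\max_x|M_x|)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $X$ be a solution of size at most $k$. Replace each non-terminal vertex of $X$ that lies in a link by a terminal of this link, and discard the non-terminal vertices that lie in the graphs $R_x$. As $X$ meets every link, the resulting set $X'$ is a vertex cover of $\Gamma_0'$. By (V1), nothing was discarded. So $X$ meets each $R_x$ only in terminals, and by (R2) it contains an end of each channel edge. Thus $X'$ covers $\Gamma'$, and (V2) applies.

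For the decomposition, give each node $x$ of $T$ the bag $\widehat M_x$ consisting of $M_x$ and the sets $M_y$ of its children. A component $K$ of $\Gamma_0$ is either an upper group at the root, or consists of at most three lower groups at one node $x$, the corresponding upper groups at the children of $x$, and possibly the group of the selector at $x$. In the first case let $x$ be the root. In both cases $|K|\le9q+3$, and we attach to $x$ a new node with the bag $\widehat M_x\cup K$.

The bags so far form a tree decomposition of the subgraph of $G$ induced by $V(\Gamma)\cup\bigcup_xM_x$. Each component of the rest of $G$ has constant size. Its neighbors are either among the two ends of one ordinary edge or, by (R1), in one set $M_x$ together with at most one terminal of $R_x$. In either case they lie in one existing bag. We attach to that bag a duplicate of it, enlarged by the component.
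\end{proof}

\subsection{One edge per tuple}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
One direction is Corollary~\ref{cor:faster}. For the other, put $\mu=\mu(H)$. By Lemma~\ref{lem:sat}, it suffices to turn $\Phi$, in polynomial time, into an equivalent instance $(G,\sigma,k)$ with a tree decomposition of width $\Oh(w^{1/\mu})$.

We may assume that $H$ is connected. Indeed, paths and cliques have no minimal separator of size two or more, so $H$ has a component $D$, neither a path nor a clique, with $\mu(H[D])=\mu$. An instance for $H[D]$ with budget $k$ becomes an equivalent instance for $H$ when we add $k+1$ disjoint, naturally colored copies of $H-D$.

Let $S$ be a minimal separator of size $\mu$, with full components $A$ and $B$. Choose $a\in A$ at maximum distance from $S$. The graph $H-A$ is connected, and each other vertex of $A$ reaches $S$ without passing through $a$. So $a$ is not a cut vertex of $H$. Choose a non-cut vertex $b\in B$ in the same way. There is a third non-cut vertex $c$, because $H$ is either a cycle or has a spanning tree with at least three leaves.

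We use the construction of Section~\ref{ss:common} with $\ell=1$. Color the lower groups with $b$ and all other groups with $a$. Extend this greedily to a proper coloring of $\Gamma_0'$ with the colors $a,b,c$; the subdividing vertices have degree two, so this is possible. Each link is colored naturally, and is attached by the two vertices whose colors match those of its terminals.

The $2w$ channel edges at $x$ form a perfect matching on the terminals $u^\pm_{x,j,i}$. Put $s=\lceil(2w)^{1/\mu}\rceil$, and assign to these edges $e$ distinct functions $f_e\colon S\to[s]$. Let $M_x$ be a new copy of $S\times[s]$, in which $(z,i)$ has color $z$. For each $e$, add a naturally colored copy $H_e$ of $H$. Identify each of its vertices $z\in S$ with $(z,f_e(z))$, its vertex $a$ with the upper end of $e$, and its vertex $b$ with the lower end of $e$. Parallel edges are merged. The resulting graph $R_x$ satisfies (R1) and (R2).

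By Lemma~\ref{lem:common}, the width is $\Oh(w^{1/\mu})$, and a solution of size at most $k$ implies that $\Phi$ is satisfiable. For the converse we determine where the colorful copies lie.

\begin{claim}\label{cl:piece}
Every colorful copy of $H$ in $G$ lies in one piece.
\end{claim}
\begin{proof}
The $2h+1$ links that come from an ordinary edge form a chain, which meets the rest of $G$ only at its two ends. A cycle that uses an edge of a link, and is not contained in this link, must run through all links of the chain. Since the graphs $R_x$ are disjoint, every cycle of length at most $h$ therefore lies in one piece.

Consider two edges of a colorful copy with a common end $v$. If $v$ is not a terminal, they belong to the same piece. If $v$ is a terminal, it is the image of one of the non-cut vertices $a,b,c$. The two edges then lie on a common cycle of the copy, and again belong to the same piece. The claim follows because $H$ is connected.
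\cqed\end{proof}

A copy inside a link contains both terminals of the link. Now let $\pi$ be a colorful copy inside $R_x$. The vertices of $R_x$ with colors in $A$ induce disjoint copies of the connected graph $H[A]$, one for each channel edge. So $\pi(A)$ is the copy of $A$ in some $H_e$. Since $A$ is full, $\pi(z)=(z,f_e(z))$ for all $z\in S$. In the same way, $\pi(B)$ is the copy of $B$ in some $H_{e'}$, and $\pi(z)=(z,f_{e'}(z))$ for all $z\in S$. Hence $e=e'$, and the image of $\pi$ contains both ends of $e$.

It follows that every vertex cover of $\Gamma'$ is a solution, and (V3) completes the proof.
\end{proof}

\section{Lower bounds for \hit{H}}\label{sec:lb-std}

\subsection{Hitting cores}

A graph is a \emph{core} if each of its endomorphisms is an automorphism. Almost all graphs are cores~\cite{hell}. Using cores to remove colors is a standard technique; see, for example,~\cite{grohe}.

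\begin{corollary}\label{cor:core}
Let $H$ be a core that is not a clique. Unless $\XALP\subseteq\FPT$, \hit{H} cannot be solved in time $2^{o(t^{\mu(H)})}n^{\Oh(1)}$.
\end{corollary}
\begin{proof}
A graph whose components are all paths or cliques has a homomorphism to its largest clique. So $H$ is not of this form, and Theorem~\ref{thm:col} applies to it. Given a colorful instance $(G,\sigma)$, delete all edges $uv$ with $\sigma(u)\sigma(v)\notin E(H)$. This keeps the colorful copies and makes $\sigma$ a homomorphism. Now, for any copy $\pi$, the map $\theta=\sigma\circ\pi$ is an automorphism of $H$, and $\pi\circ\theta^{-1}$ is a colorful copy with the same image. The two problems thus have the same solutions.
\end{proof}

\subsection{Patterns that need the logarithm}

The graph $J_d$ is defined as follows. Take disjoint cliques $S$, $A=\{a,a'\}$, $B=\{b,b'\}$ and $C$, where $|S|=d$ and $|C|=3$. Join every vertex of $S$ to every vertex of $A\cup B\cup C$. Finally, give each of the four vertices of $A\cup B$ its own pendant neighbor.

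\begin{lemma}\label{lem:Jd}
We have $\mu(J_d)=d$.
\end{lemma}
\begin{proof}
The set $S$ is a minimal separator. Let $S'$ be any minimal separator. Each vertex of $S'$ has two nonadjacent neighbors that lie in different full components. So $S'$ contains no pendant vertex and no vertex of $C$. If it contains $v\in A\cup B$, then one of these two neighbors is the pendant neighbor of $v$. This vertex forms a full component on its own, whence $S'=\{v\}$. In the remaining case $S'\subseteq S$.
\end{proof}

In the reduction, the copies of $a'$ and $b'$ have to take their pendant neighbors from a shared supply of $q$ vertices. A copy of $J_d$ is prevented only if both are forced to take the same one. In this way a single tuple tests the equality of two values from $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Corollary~\ref{cor:faster} shows that (iii) implies (ii), and Lemma~\ref{lem:Jd} shows that (ii) implies (i). To derive (iii) from (i), by Lemma~\ref{lem:sat} it suffices to turn $\Phi$, in polynomial time, into an equivalent instance $(G,k)$ with a tree decomposition of width $t$ such that $t^d\log t=\Oh(w)$.

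We use the construction of Section~\ref{ss:common} with $H=J_d$, where $\ell$ is the least positive integer with $\ell2^{\ell d}\ge w$. Then $r\le q^d$, and the minimality of $\ell$ gives $q^d\log q=\Oh(w)$. Each link is attached by its vertices $a$ and $b$, in either order.

Let $M_x$ consist of a new copy of $S\times[q]$ and of new vertices $z_i$ for $i\in\Sigma$. Choose distinct functions $f_1,\dots,f_r\colon S\to[q]$. For each register $(x,j)$, turn the set $\{(s,f_j(s)):s\in S\}$ into a clique, called the \emph{base} of the register. Add the following cliques, called the \emph{petals} of this base, and join each of them completely to the base:
\begin{itemize}
\item one triangle on new vertices;
\item for each $i\in\Sigma$ and each $v\in\{u^+_{x,j,i},u^-_{x,j,i}\}$, the clique $\{v,v'\}$, where $v'$ is new.
\end{itemize}
For each petal of the second kind, also give $v$ a new pendant neighbor, and make $v'$ adjacent to $z_i$. This defines $R_x$.

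Property (R1) is immediate. For (R2), take a channel edge $u^+_{x,j,i}u^-_{x,j,i'}$. As $i\neq i'$, a copy of $J_d$ is formed by the base of $(x,j)$, its triangle, the petals of the two ends, the pendant neighbors of the two ends, and the vertices $z_i$ and $z_{i'}$. The construction takes polynomial time because $q=\Oh(w)$. By Lemma~\ref{lem:common}, the width is $\Oh(q)$, as required, and a solution of size at most $k$ implies that $\Phi$ is satisfiable.

It remains to prove the converse. In a link, we also call the copy of $S$ a base, and the copies of $A$, $B$ and $C$ its petals.

\begin{claim}\label{cl:base}
For every copy $\pi$ of $J_d$ in $G$, the set $\pi(S)$ is a base, and $\pi(A)$ and $\pi(B)$ are two of its two-vertex petals.
\end{claim}
\begin{proof}
The set $K=\pi(S\cup C)$ is a clique of size $d+3$. Terminals are pairwise nonadjacent in $G$, so $K$ has a non-terminal vertex and lies in the piece of that vertex. We show that $K$ is the union of a base $Y$ and its triangle petal. In a link this is clear. In $R_x$, the pendant vertices and the vertices $z_i$ lie in no triangle, and $S\times[q]$ induces a $d$-partite graph. Hence at least three vertices of $K$ lie in petals. No edge joins different petals of $R_x$, so these vertices form a triangle petal, and the rest of $K$ is its base.

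The vertices of a triangle petal have degree $d+2$ in $G$, while those of $S$ have degree $d+6$ in $J_d$. Therefore $\pi(S)=Y$, and $\pi(C)$ is the triangle petal.

The only vertices of $G$ adjacent to all of $Y$ are those of its petals. In a link this is again clear. In $R_x$ it holds because distinct registers have distinct bases of the same size, no $z_i$ has a neighbor in a base, and no edge joins two vertices of $S\times[q]$ with the same first coordinate. Thus $\pi(A)$ and $\pi(B)$ are disjoint edges within the union of the two-vertex petals of $Y$. Each of them must be a petal.
\cqed\end{proof}

Suppose $\Phi$ is satisfiable, and let $X$ be the vertex cover given by (V3). Assume that a copy $\pi$ avoids $X$. If the base $\pi(S)$ lies in a link, then by Claim~\ref{cl:base} the copy contains both terminals of the link, one of which is in $X$. So $\pi(S)$ is the base of a register $(x,j)$.

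Exactly two terminals of this register lie outside $X$. As $X$ covers the channel edges, they are $u=u^+_{x,j,i}$ and $v=u^-_{x,j,i}$ for the same $i$. Hence $\pi(A\cup B)=\{u,u',v,v'\}$. The preimages of $u'$ and $v'$ have distinct pendant neighbors in $J_d$. But for both $u'$ and $v'$, the only neighbor outside $\pi(S\cup A\cup B)$ is $z_i$. This contradicts the injectivity of $\pi$. So $X$ is a solution of size $k$.
\end{proof}

\section{Conclusions and open problems}\label{sec:conc}

Minimal separators govern subgraph hitting both with and without colors. For each $d\ge1$, the worst dependence on treewidth among the patterns with $\mu(H)=d$ is $2^{\Theta(t^d)}$ in the colorful problem and $2^{\Theta(t^d\log t)}$ in the uncolored one, provided that $\XALP\not\subseteq\FPT$. Both statements fail without this assumption.

We have not determined the complexity of every individual uncolored pattern. The exponent can be smaller than $\mu(H)$: the graph $K_{2,m}$ can be hit in time $2^{\Oh(t^2\log t)}n$, although $\mu(K_{2,m})=m$ for $m\ge2$~\cite{cmpp}. For which patterns does such a drop occur? For cores other than cliques, only the factor $\log t$ is undecided. In particular, is the optimal dependence for long odd cycles $2^{\Theta(t^2)}$, $2^{\Theta(t^2\log t)}$, or something in between?

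\end{document}
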